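\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Nodal Integration without Stabilization]{Stability and Convergence of Nodal Integration without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nodal integration of linear triangular elements, also known as the node-based smoothed finite element method, is analyzed without any stabilization. Mesh-independent Poincar\'e and Korn type inequalities and first order error estimates are proved for the Poisson equation after three red refinements of any shape regular mesh, and for plane elasticity on uniform refinements of any initial mesh. Under a standard condition on boundary triangles the method is free of locking. Shape regularity alone is shown to be insufficient: the stiffness matrix can be singular, and the method can diverge when it is not.
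\end{abstract}
\maketitle

\section{Introduction}
Nodal integration replaces the strain of a linear finite element function by its averages around the nodes, and evaluates the energy at the nodes only. It appears in the literature as the node-based uniform strain element \cite{Dohrmann}, as stabilized conforming nodal integration in the meshfree setting \cite{CWYY}, and as the node-based smoothed finite element method (NS-FEM) \cite{LNNL}. A variant which averages only the pressure was given in \cite{BonetBurton}. The approach is popular for two reasons: (1) stresses and history variables live at the nodes, which simplifies remeshing; (2) it is observed to relieve volumetric locking with no additional unknowns. We refer to \cite{LiuNguyen,NVEM} for applications and extensions.

The analysis of such a method rests on the inequality
\begin{equation}\label{eq:goal}
\|v\|\le C\|Gv\|\quad\text{for all } v\in V_h,
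\end{equation}
and on its analogue for the strain. Here $V_h$ is the linear finite element space with zero boundary values, $Gv$ is the nodally averaged gradient, and $C$ must not depend on the mesh size. Averaging annihilates certain oscillations, so $\|Gv\|$ does not control $\|\nabla v\|$, and \eqref{eq:goal} cannot be deduced from the usual Poincar\'e inequality.

Puso and Solberg \cite{PusoSolberg} and Lamichhane \cite{Lamichhane} proved convergence after adding a stabilization term. The unstabilized method is commonly regarded as stable for static problems, on the basis of the G space theory \cite{LiuG,LiuNguyen}; see also \cite{Yue}. However, Lee and Park \cite{LeePark} pointed out that the coercivity constant in \cite{LiuG} is not shown to be independent of $h$. They proved \eqref{eq:goal} for edge-based smoothing by spectral equivalence with the standard method, showed that this equivalence fails for the NS-FEM, and concluded that a different theory is needed for it. Inequality \eqref{eq:goal} also occurs, as a hypothesis on the mesh, in the analysis of gradient recovery methods for higher order equations \cite{GZZ}. To our knowledge, whether unstabilized nodal integration converges on unstructured meshes has remained open.

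In this paper we answer this question in two dimensions, for Dirichlet boundary conditions. Let $\Omega$ be a bounded connected Lipschitz polygon with a conforming triangulation $\mathcal T_h$. A red refinement divides every triangle into four by joining the midpoints of its edges. We consider the following conditions.
\begin{enumerate}
\item[{\bf A1}.] $\mathcal T_h$ results from three red refinements of a shape regular triangulation $\mathcal T_H$, which may be unstructured and graded.
\item[{\bf A2}.] $\mathcal T_h$ results from $k\ge4$ red refinements of a fixed, arbitrary triangulation $\mathcal T_0$. In this case $\mathcal T_H$ denotes the mesh after $k-4$ refinements.
\item[{\bf A3}.] No triangle of $\mathcal T_H$ has two edges on $\partial\Omega$.
\end{enumerate}
Condition {\bf A3} is needed only for estimates which are uniform in the Lam\'e parameter $\lambda$. We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $\Omega$ and the shape regularity of $\mathcal T_H$ under {\bf A1}, and only on $\mathcal T_0$ under {\bf A2}. The relation $a\eqsim b$ means that both $a\lesssim b$ and $b\lesssim a$ hold. The $L^2$ norm is denoted by $\|\cdot\|$, with a subscript for a subdomain or an edge.

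With $Ev$ the nodally averaged strain, our results are as follows.
\begin{itemize}
\item Poincar\'e inequality: under {\bf A1}, $\|v\|\lesssim\|Gv\|$ for all $v\in V_h$.
\smallskip
\item Korn type inequality: under {\bf A2}, $\|v\|\lesssim\|Ev\|$ for all $v\in V_h^2$.
\smallskip
\item Error estimates: in these two cases the method converges for every load $f\in L^2$, and with first order if $u\in H^2$ and $f\in H^1$. For elasticity on a convex polygon, under {\bf A2} and {\bf A3},
$$
\|u-u_h\|+\|\varepsilon(u)-Eu_h\|\lesssim h\|f\|_{H^1}\quad\text{uniformly in }\lambda\ge0.
$$
\item Counterexamples: on a shape regular and quasi-uniform family of meshes of the square, the elasticity matrix is singular. The Poisson matrix on the same meshes is nonsingular, but $\|u_h\|\ge c/h$ for every nonzero exact solution $u\in C_c^\infty(\Omega)$.
\end{itemize}

We first isolate the spurious modes on macroelements, in the spirit of Stenberg \cite{Stenberg} and of the analysis of the bilinear/constant Stokes element by Pitk\"aranta and Stenberg \cite{PS}. In contrast to that setting, the modes here belong to the primary unknown and must themselves be bounded. For the Poisson equation we bound them by a discrete form of Rellich's multiplier identity \cite{Rellich}, in which oscillations have a favorable sign. For elasticity we show that their amplitudes satisfy a Korn inequality, and we propagate the boundary condition through the initial mesh.

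Section 2 defines the methods and Section 3 describes the spurious modes. The two inequalities are proved in Section 4, the error estimates in Section 5, and the counterexamples in Section 6.

\section{Nodal Integration Methods}
\subsection{Nodal averaging}
Let $S_h$ be the space of continuous piecewise linear functions on $\mathcal T_h$, with nodal basis $\{\varphi_z\}$, and let $V_h=S_h\cap H_0^1(\Omega)$. Put $\mu_z=\int_\Omega\varphi_z\dx$. The averaging operator $A:L^2(\Omega)\to S_h$ and the lumped inner product are
$$
(Ag)(z)=\mu_z^{-1}(g,\varphi_z),\qquad (v,w)_h=\sum_z\mu_z\,v(z)w(z),
$$
where the sum includes the boundary nodes. Both are extended componentwise to vectors and matrices. For $g\in L^2(\Omega)$ and $w\in S_h$ we have
\begin{equation}\label{eq:A}
(Ag,w)_h=(g,w),\qquad \|Ag\|_h\le\|g\|,\qquad \|w\|\le\|w\|_h\le2\|w\|.
\end{equation}
Define
$$
Gv=A\nabla v,\qquad Ev=A\varepsilon(v),\qquad\text{where }\varepsilon(v)=\sym\nabla v.
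$$
Then $Ev(z)$ is the mean strain over the barycentric dual cell of $z$, which is the smoothed strain of \cite{Dohrmann,LNNL}. The symbol $D$ stands for $G$ when $v$ is scalar and for $E$ when $v$ is a vector field. For a set $S$ we write
$$
|Dv|_S^2=\sum_{\text{nodes }z\in S}\mu_z|Dv(z)|^2 .
$$

\subsection{Discrete problems}
Given $f\in L^2$, we consider $-\dv\sigma=f$ in $\Omega$ with $u=0$ on $\partial\Omega$. For the Poisson equation $\sigma=\nabla u$, and the method is to find $u_h\in V_h$ with
\begin{equation}\label{eq:poisson}
(Gu_h,Gv)_h=(f,v)\quad\forall v\in V_h.
\end{equation}
For elasticity we scale the shear modulus to $1/2$, so that $\sigma=\varepsilon(u)+pI$ with $p=\lambda\dv u$ and $\lambda\ge0$. The method is to find $u_h\in V_h^2$ with
\begin{equation}\label{eq:elast}
(Eu_h,Ev)_h+\lambda(A\dv u_h,A\dv v)_h=(f,v)\quad\forall v\in V_h^2.
\end{equation}

\subsection{Operators on the macro mesh}
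We call $\mathcal T_H$ the macro mesh. Each macro triangle $T$ is divided into $m^2$ congruent triangles of $\mathcal T_h$, where $m=8$ under {\bf A1} and $m=16$ under {\bf A2}. Let $H$ be the piecewise constant function equal to the diameter of $T$ on $T$. Let $\omega_T$ be the union of the macro triangles meeting $T$, and let $\Pi$ be the $L^2$ projection onto piecewise constants on $\mathcal T_H$. Errors will be measured by
$$
\eta(g)^2=\sum_{T\in\mathcal T_H}\min_{c\ \rm constant}\|g-c\|_{\omega_T}^2,\qquad \osc(f)=\|f-\Pi f\|+\|Hf\|.
$$

Three standard constructions are needed. First, let $Q_Hg$ be continuous and piecewise linear on $\mathcal T_H$, its value at a macro vertex being the mean of $g$ over the macro triangles at that vertex. The operators $Q_H$, $A$ and $\Pi$ are locally $L^2$ bounded and locally reproduce constants. Hence
\begin{equation}\label{eq:clement}
\|g-Q_Hg\|+\|H\nabla Q_Hg\|+\|Ag-Q_Hg\|_h+\|g-\Pi g\|\lesssim\eta(g).
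\end{equation}
Second, the Scott--Zhang interpolant $I_Hu\in V_h$ of $u\in H_0^1(\Omega)$ on $\mathcal T_H$ satisfies \cite{SZ}
\begin{equation}\label{eq:SZ}
\|\nabla(u-I_Hu)\|\lesssim\eta(\nabla u),\qquad \sum_e|e|^{-2}\|u-I_Hu\|_{L^1(e)}^2\lesssim\|\nabla u\|^2,
\end{equation}
where $e$ runs over the macro edges. Third, for $v\in V_h$ put
$$
J(v)^2=\sum_e|[\Pi v]_e|^2 .
$$
Here $[\cdot]_e$ is the jump across $e$, or the trace if $e\subset\partial\Omega$. Let $v_H$ be continuous and piecewise linear on $\mathcal T_H$, zero on $\partial\Omega$, and equal at each interior macro vertex to the average of the adjacent values of $\Pi v$. Then (cf. \cite{BrennerKorn})
\begin{equation}\label{eq:avg}
\|\nabla v_H\|+\|H^{-1}(\Pi v-v_H)\|\lesssim J(v),\qquad\text{and therefore}\qquad\|\Pi v\|\lesssim J(v).
\end{equation}

\section{Spurious Modes}
In this section we determine the local kernels of $G$ and $E$, and then study how their elements fit together across a macro edge.

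\subsection{Modes on a lattice}
The fine mesh in a macro triangle is part of an infinite triangular lattice. Its nodes $z_*+id_1+jd_2$ are labeled by $(i,j)\in\mathbb Z^2$. The neighbors of a node $z$ are $z+d_1,\dots,z+d_6$ in counterclockwise order, where $d_3=d_2-d_1$ and $d_{l+3}=-d_l$. With $v_l=v(z+d_l)$ and $(x_1,x_2)^\perp=(x_2,-x_1)$, the divergence theorem gives
\begin{equation}\label{eq:stencil}
Gv(z)=\sum_{l=1}^3(v_l-v_{l+3})\,c_l,\qquad c_l=\frac{(d_{l+1}-d_{l-1})^\perp}{6\mu_z}.
\end{equation}
The vectors $c_l$ are pairwise independent, $c_2=c_1+c_3$, and $c_l\cdot d_l=1/3$. Thus
\begin{equation}\label{eq:zero}
Gv(z)=0\quad\Longleftrightarrow\quad v_1-v_4=v_5-v_2=v_3-v_6 .
\end{equation}
These equations hold at every node for each of the six functions $\chi_1,\dots,\chi_6$ given by
$$
1,\quad(-1)^i,\quad(-1)^j,\quad(-1)^{i+j},\quad\cos\tfrac{2\pi(i-j)}3,\quad\sin\tfrac{2\pi(i-j)}3 .
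$$
Their span is denoted by $\mathcal N$. Nodal functions are identified with their piecewise linear interpolants.

Every $\psi\in\mathcal N$ has a unique representation
\begin{equation}\label{eq:abc}
\psi=c+a+b .
\end{equation}
Here $c$ is a constant, $a$ takes values $a_1,\dots,a_4$ with sum zero on the four parity classes of $(i,j)$, and $b$ takes values $b_1,b_2,b_3$ with sum zero on the classes of $i-j$ modulo $3$. We record two consequences.
\begin{enumerate}
\item[(M1)] Every lattice triangle has one vertex in each class modulo $3$. So $b$ has mean zero on it.
\item[(M2)] Consider a triangle made of four lattice triangles. Each of the four omits exactly one parity class, and the omitted classes are distinct. So the sums of $\psi-c$ over their vertices are $-a_1,\dots,-a_4$, and $\psi$ has mean $c$ on the large triangle.
\end{enumerate}
In particular $c$ is the mean of $\psi$ over a macro triangle.

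The kernel of $E$ also contains modes of linear growth. Each $\chi_s$ satisfies $\chi_s(z+d_l)+\chi_s(z-d_l)=2\gamma_l\chi_s(z)$, where $(\gamma_1,\gamma_2,\gamma_3)$ is $(1,1,1)$, $(-\frac12,-\frac12,-\frac12)$, or a permutation of $(1,-1,-1)$. For an affine function $\ell$, formula \eqref{eq:stencil} yields
$$
G(\chi_s\ell)=\chi_sB_s\nabla\ell,\qquad B_s=2\sum_{l=1}^3\gamma_l\,c_l\otimes d_l .
$$
Since $G$ is exact on affine functions, $B_1=I$. Hence $B_s$ is $I$, $-I/2$, or $4c_l\otimes d_l-I$ for some $l$. The last matrix has eigenvalues $1/3$ and $-1$, so every $B_s$ is invertible. Define
$$
\mathcal R=\Big\{\sum_{s=1}^6\chi_sB_sr_s:\ r_s\text{ an infinitesimal rigid motion}\Big\}.
$$
As $G(\chi_sB_sr_s)=\chi_sB_s(\nabla r_s)B_s^\intercal$ is skew, $E$ vanishes on $\mathcal R$. Constant $r_s$ give the subspace $\mathcal N^2$.

A finite set $Z$ of nodes is called \emph{linked} if it is the vertex set of a nonempty edge-connected union of lattice triangles. The set $Z^+$ consisting of $Z$ and all its neighbors is then linked as well.

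\begin{lemma}[Local kernels]\label{lm:kernel}
Let $Z$ be linked.
\begin{enumerate}
\item If $Gv=0$ on $Z$, then $v$ coincides on $Z^+$ with a unique element of $\mathcal N$.
\item If $Ev=0$ on $Z^+$, then $v=\sum_s\chi_sB_sr_s$ on $Z^{++}$ with unique rigid motions $r_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:zero}, the values at four consecutive neighbors of a node of $Z$ determine the values at the other two. Take adjacent nodes $z,z'\in Z$. Their stars contain ten nodes. The four equations at $z$ and $z'$ determine two values outside the star of $z'$ and two outside the star of $z$, which leaves six free values. If $z,z',z''$ form a triangle, these two stars contain $z''$ and four consecutive neighbors of $z''$. So $v$ is also determined on the star of $z''$.

Passing from triangle to triangle, we see that the solutions on $Z^+$ form a space of dimension at most six. The same propagation in the whole lattice shows that restriction to $Z^+$ is injective on $\mathcal N$. This proves (1).

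(2) Write $v=(v^1,v^2)$ and $G=(G_1,G_2)$. On $Z^+$ we have $G_1v^1=G_2v^2=0$ and $\theta:=G_1v^2=-G_2v^1$. The difference operators $G_1$ and $G_2$ commute, so on $Z$
$$
G_1\theta=-G_2G_1v^1=0,\qquad G_2\theta=G_1G_2v^2=0.
$$
By (1), $\theta|_{Z^+}$ lies in a space of dimension six. If $\theta=0$ on $Z^+$, then $Gv=0$ there, and $v\in\mathcal N^2$ on $Z^{++}$. The solutions on $Z^{++}$ therefore form a space of dimension at most $18$.

Conversely, suppose $\sum_s\chi_sB_sr_s=0$ on $Z^{++}$. Applying $G$ gives $\sum_s\chi_sB_s(\nabla r_s)B_s^\intercal=0$ on $Z^+$. The uniqueness in (1) shows first that $\nabla r_s=0$ and then that $r_s=0$. So $\mathcal R$ supplies $18$ independent solutions.
\end{proof}

\subsection{Modes on the macro mesh}
Give the nodes of a macro triangle $T$ the barycentric indices $(i,j,l)$ with $i+j+l=m$. Let $\mathcal N_T$ and $\mathcal R_T$ be the spaces above for the lattice of $T$, and let $T^\circ$ be the interior of $T$. The \emph{core} of $T$ is
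$$
C_T=\{(i,j,l):\max(i,j,l)\le m-2\}.
$$
It contains all nodes of $T$ except the three vertices and their neighbors. The set $Z_T=\{\min(i,j,l)\ge2\}$ is linked, $Z_T^+\subset T^\circ$, and $Z_T^{++}=C_T$.

\begin{lemma}[Approximation by a mode]\label{lm:local}
For $v\in S_h$ there is $\psi_T\in\mathcal N_T$ such that $|v-\psi_T|\lesssim|Gv|_{T^\circ}$ at all nodes of $T$ other than its vertices. Under {\bf A2}, for $v\in S_h^2$ there is $\psi_T\in\mathcal R_T$ such that $|v-\psi_T|\lesssim|Ev|_{T^\circ}$ on $C_T$.
\end{lemma}
\begin{proof}
On a finite dimensional space, a seminorm which vanishes on the kernel of a second seminorm is bounded by a multiple of it. For the first claim, apply this on a reference triangle, using Lemma \ref{lm:kernel}(1) with $Z$ the set of interior nodes. Then map affinely to $T$, noting that $\mu_z^{1/2}\eqsim H$. For the second claim use Lemma \ref{lm:kernel}(2) with $Z=Z_T$. Under {\bf A2} there are only finitely many macro triangles up to translation and dilation, and the estimate is invariant under both.
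\end{proof}

The next lemma treats the remaining nodes. It also shows that the oscillating parts of the modes cannot hide a jump of their mean values.

\begin{lemma}[Transmission across a macro edge]\label{lm:edge}
Let $e=T\cap T'$ be a macro edge with consecutive nodes $z_0,\dots,z_m$. Let $y\in T$ and $y'\in T'$ be the neighbors of $z_0$ not on $e$. Let $v$ be a scalar or vector finite element function, and let $\psi,\psi'$ have components in $\mathcal N_T,\mathcal N_{T'}$ and means $c,c'$. Put $\delta=v-\psi$ on $T$, $\delta=v-\psi'$ on $T'$, and
$$
\rho=|Dv|_{\{z_1,\dots,z_{m-1}\}}+\max_{C_T}|\delta|+\max_{C_{T'}}|\delta| .
$$
Then, for either one-sided value of $\delta$,
\begin{equation}\label{eq:edge}
|c-c'|+|\delta(z_1)|\lesssim\rho,\qquad|\delta(z_0)|\lesssim\rho+|\delta(y)|+|\delta(y')| .
\end{equation}
If $e\subset\partial\Omega$ and $v=0$ on $e$, the same holds with all terms from $T'$ omitted.
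\end{lemma}
\begin{proof}
For $w$ piecewise linear and possibly discontinuous across $e$, set
$$
\beta_i(w)=-\int_{T\cup T'}w\odot\nabla\varphi_{z_i}\dx,\qquad1\le i\le m-1 .
$$
Here $w\odot\xi$ means $w\xi$ in the scalar case and $\sym(w\otimes\xi)$ in the vector case. In both cases $|w\odot\xi|\eqsim|w||\xi|$. Integration by parts gives $\beta_i(v)=\mu_{z_i}Dv(z_i)$, so $|\beta_i(v)|\lesssim|e|\rho$.

Let $\Psi=v-\delta$ be the piecewise mode. The quantity $\beta_i(\Psi)$ depends only on the means of $\Psi$ over fine triangles. By (M1) it is $2$-periodic in $i$. For $i=3,4$ the support of $\varphi_{z_i}$ contains only core nodes, so $|\beta_i(\delta)|\lesssim|e|\rho$. Periodicity now gives
\begin{equation}\label{eq:beta}
|\beta_i(\Psi)|+|\beta_i(\delta)|\lesssim|e|\rho\quad\text{for all }i.
\end{equation}

Let $\Phi$ be the hat function of $z_4$ on the mesh preceding the last red refinement. It equals $\varphi_{z_4}+\frac12(\varphi_{z_3}+\varphi_{z_5})$ plus multiples of hat functions of nodes interior to $T$ or $T'$. The latter contribute nothing to $\int\Psi\odot\nabla\Phi$, since $G$ vanishes on modes. With $n$ the outer normal of $T$ on $e$, (M2) and the divergence theorem give
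$$
\beta_4(\Psi)+\tfrac12\big(\beta_3(\Psi)+\beta_5(\Psi)\big)=-\int_{T\cup T'}\Psi\odot\nabla\Phi\dx=-\frac{2|e|}m\,(c-c')\odot n .
$$
Together with \eqref{eq:beta}, this proves $|c-c'|\lesssim\rho$.

The sequence $g_i=(\psi-\psi')(z_i)$ is the sum of a $2$-periodic and a $3$-periodic sequence, so $g_{i+4}+g_{i+3}=g_{i+1}+g_i$. It is $O(\rho)$ at the core nodes $i=2,\dots,5$, and hence also at $i=1$ and $i=0$. Thus the two one-sided values of $\delta$ differ by $O(\rho)$ at $z_1$ and at $z_0$.

The only node outside the cores which enters $\beta_2$ is $z_1$. Therefore
$$
\beta_2(\delta)=\delta(z_1)\odot\xi+O(|e|\rho),\qquad \xi=-\int_{T\cup T'}\varphi_{z_1}\nabla\varphi_{z_2}\dx .
$$
The product $\xi\cdot(z_1-z_2)$ is one third of the area of the fine triangles containing $z_1z_2$. So $|\xi|\gtrsim|e|$, and \eqref{eq:beta} yields $|\delta(z_1)|\lesssim\rho$. The nodes outside the cores which enter $\beta_1$ are $z_0,z_1,y,y'$, and the same argument bounds $\delta(z_0)$.

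For a boundary edge, the identity $\beta_i(v)=\mu_{z_i}Dv(z_i)$ remains valid because $v=0$ on $e$. The proof then applies with $\psi'=0$ and with integrals over $T$ only.
\end{proof}

\begin{corollary}[Control of the jumps]\label{cor:jump}
Let $v\in V_h$ or $V_h^2$. For each $T$ let $\psi_T$ have components in $\mathcal N_T$. Then
$$
J(v)^2+\sum_T\max_T|v-\psi_T|^2\lesssim\|Dv\|_h^2+\sum_T\max_{C_T}|v-\psi_T|^2 .
$$
\end{corollary}
\begin{proof}
Apply the first estimate in \eqref{eq:edge} at both ends of every macro edge. This bounds $v-\psi_T$ at the neighbors of the vertices, and the second estimate then bounds it at the vertices. Finally, $\Pi v|_T$ differs from the mean of $\psi_T$ by at most $\max_T|v-\psi_T|$. Summation is justified by shape regularity.
\end{proof}

\section{Poincar\'e and Korn Inequalities}
The results of Section 3 control the mean values of a function. We now bound the amplitudes of its oscillations.

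\subsection{The Poincar\'e inequality}
For a fine triangle $t$ on which $v$ has the vertex values $v_1,v_2,v_3$, define
$$
q_t(v)=\frac{|t|}6\Big(v_1^2+v_2^2+v_3^2-(v_1+v_2+v_3)^2\Big).
$$

\begin{lemma}[A discrete Rellich identity]\label{lm:rellich}
Let $x_0\in\Omega$, $v\in V_h$, and $\tau=\sum_z(z-x_0)v(z)\varphi_z$. On any triangulation,
$$
\sum_{t\in\mathcal T_h}q_t(v)=(\tau,Gv)_h\le\operatorname{diam}(\Omega)\,\|v\|_h\|Gv\|_h .
$$
\end{lemma}
\begin{proof}
For interior nodes $y,z$ put $\xi_{zy}=\int\varphi_z\nabla\varphi_y\dx$. Then $\xi_{zy}=-\xi_{yz}$, and by \eqref{eq:A}
$$
(\tau,Gv)_h=\sum_{z,y}v(z)v(y)\,(z-x_0)\cdot\xi_{zy}=\frac12\sum_{z\ne y}v(z)v(y)\,(z-y)\cdot\xi_{zy}.
$$
On a triangle with vertices $y$ and $z$ we have $(z-y)\cdot\nabla\varphi_y=-1$. So the last sum equals $-\frac13\sum_t|t|(v_1v_2+v_2v_3+v_3v_1)=\sum_tq_t(v)$. The bound is the Cauchy--Schwarz inequality.
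\end{proof}

The form $q_t$ is negative on constants. On the oscillating modes its sum has the opposite sign.

\begin{lemma}[Positivity on oscillating modes]\label{lm:positive}
Let $m=8$, and let $\psi\in\mathcal N_T$ have mean zero. Then $\sum_{t\subset T}q_t(\psi)\gtrsim\|\psi\|_T^2$.
\end{lemma}
\begin{proof}
Write $\psi=a+b$ as in \eqref{eq:abc}, with $|a|^2=\sum a_\alpha^2$ and $|b|^2=\sum b_\beta^2$. The triangle $T$ consists of $16$ groups of four fine triangles. By (M2),
$$
\sum_{t\subset T}(\psi_1+\psi_2+\psi_3)^2=16|a|^2 .
$$
For $i,j\in\{1,2\}$ the nodes $(i,j)$, $(i+2,j)$, $(i,j+2)$ are interior to $T$. They belong to one parity class and to three different classes modulo $3$. Thus each of the twelve values $a_\alpha+b_\beta$ is taken at an interior node, and such a node belongs to six fine triangles. It follows that
$$
\sum_{t\subset T}(\psi_1^2+\psi_2^2+\psi_3^2)\ge6\sum_{\alpha,\beta}(a_\alpha+b_\beta)^2=18|a|^2+24|b|^2 .
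$$
The difference is at least $2|a|^2+24|b|^2$, and $|t|=|T|/64$.
\end{proof}

\begin{theorem}[Poincar\'e inequality for the nodal gradient]\label{th:poincare}
Under {\bf A1},
$$
\|v\|+J(v)\lesssim\|Gv\|_h\quad\text{for all }v\in V_h .
$$
\end{theorem}
\begin{proof}
Choose $\psi_T$ by Lemma \ref{lm:local}. Corollary \ref{cor:jump} and \eqref{eq:avg} give
$$
J(v)^2+\|\Pi v\|^2+\sum_T\max_T|v-\psi_T|^2\lesssim\|Gv\|_h^2 .
$$
On $T$ write $v=\tilde\psi_T+w_T$, where $\tilde\psi_T$ is $\psi_T$ minus its mean. The estimate above shows that $\sum_T\|w_T\|_T^2\lesssim\|Gv\|_h^2$. The quadratic form $\sum_{t\subset T}q_t$ is bounded in $L^2(T)$. By Lemma \ref{lm:positive} and Young's inequality there are constants $c_1,c_2>0$ with
$$
\sum_{t\subset T}q_t(v)\ge c_1\|v\|_T^2-c_2\|w_T\|_T^2 .
$$
Summing over $T$ and using Lemma \ref{lm:rellich}, we obtain $\|v\|^2\lesssim\|v\|\,\|Gv\|_h+\|Gv\|_h^2$. The theorem follows.
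\end{proof}

\subsection{The Korn type inequality}
In this subsection {\bf A2} holds, $m=16$, and $v\in V_h^2$ is fixed. The macro mesh is quasi-uniform, so we treat $H$ as a number.

All macro triangles inside one initial triangle $K\in\mathcal T_0$ share a lattice. We use the same $\chi_s$ and $B_s$ for all of them. By Lemma \ref{lm:local}, for each $T\subset K$ there are rigid motions $r_T=(r_{T,s})_{s=1}^6$ such that
\begin{equation}\label{eq:amp}
\psi_T=\sum_s\chi_sB_sr_{T,s},\qquad\max_{C_T}|v-\psi_T|\lesssim|Ev|_{T^\circ}.
\end{equation}
The uniqueness in Lemma \ref{lm:kernel}(2) implies, for any six rigid motions $r=(r_s)$,
\begin{equation}\label{eq:equiv}
\max_{C_T}\Big|\sum_s\chi_sB_sr_s\Big|\eqsim\max_T|r| .
\end{equation}
The constants are uniform, since the $\chi_s$ have period six and only finitely many configurations occur up to translation and dilation. Let $r_K$ be the piecewise rigid field equal to $r_T$ on $T\subset K$, let $\nabla_H$ be the piecewise gradient, and set
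$$
N(K)^2=\|r_K\|_K^2+\|\nabla_Hr_K\|_K^2+\|r_K\|_{\partial K}^2 .
$$

\begin{lemma}[Korn inequality for the amplitudes]\label{lm:ampkorn}
For any side $F$ of $K$,
$$
N(K)\lesssim\|Ev\|_h+\|r_K\|_F .
$$
\end{lemma}
\begin{proof}
Let $T,T'\subset K$ share an edge $e$. Their union is a lattice parallelogram $\{0\le i,j\le16\}$. The set $Z=\{2\le i,j\le14\}$ is linked and contains $Z_T\cup Z_{T'}$, and $Z^+$ is interior to the parallelogram. As in Lemma \ref{lm:local}, a single element of $\mathcal R_T$ approximates $v$ on $Z^{++}\supset C_T\cup C_{T'}$ with error $O(|Ev|_{T\cup T'})$. Comparing it with $\psi_T$ and $\psi_{T'}$ through \eqref{eq:amp} and \eqref{eq:equiv}, and summing over $e$, we find
$$
\sum_{e\not\subset\partial K}H^{-1}\|[r_K]\|_e^2\lesssim\|Ev\|_h^2 .
$$

We now follow the averaging argument of \cite{BrennerKorn}. Let $\bar r$ be the continuous piecewise linear field on $K$ obtained by averaging $r_K$ at the macro vertices. The jump estimate gives
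$$
\|\nabla_H(r_K-\bar r)\|_K^2+H^{-2}\|r_K-\bar r\|_K^2+H^{-1}\|r_K-\bar r\|_{\partial K}^2\lesssim\|Ev\|_h^2 .
$$
The six fields in $r_K$ are piecewise rigid, so $\|\varepsilon(\bar r_s)\|_K\lesssim\|Ev\|_h$ for each $s$. It remains to apply the classical Korn inequality $\|w\|_{H^1(K)}\lesssim\|\varepsilon(w)\|_K+\|w\|_F$ and the trace theorem to $w=\bar r_s$.
\end{proof}

\begin{lemma}[Propagation across an initial edge]\label{lm:prop}
If $F$ is the common side of $K,K'\in\mathcal T_0$, then
$$
\|r_K\|_F\lesssim\|Ev\|_h+N(K').
$$
If $F\subset\partial\Omega$ is a side of $K$, then $\|r_K\|_F\lesssim\|Ev\|_h$.
\end{lemma}
\begin{proof}
Let $T\subset K$ and $T'\subset K'$ share the macro edge $e\subset F$. We claim that
\begin{equation}\label{eq:ucp}
\max_{C_T}|v|\lesssim\max_{C_{T'}}|v|+|Ev|_{T\cup T'} .
\end{equation}
There are finitely many configurations up to translation and dilation. So it suffices to show that the left side vanishes whenever the right side does.

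Label the nodes of $T$ by $(i,j)$, with $e$ the row $j=0$. By assumption $v(i,0)=0$ for $2\le i\le14$. Suppose that $v(i,j')=0$ for $2\le i\le14-j'$ and all $0\le j'\le j$, where $j\le9$. For $3\le i\le13-j$, all terms in $Ev(i,j)=0$ vanish except those from row $j+1$. For $j=0$ this uses $v=0$ on $C_{T'}$. Hence
$$
\sym\big(v(i,j+1)\otimes c_2+v(i-1,j+1)\otimes c_3\big)=0 .
$$
Since $c_2$ and $c_3$ are independent, this means that $v(i,j+1)=\theta_ic_3$ and $v(i-1,j+1)=-\theta_ic_2$ for a scalar $\theta_i$. There are at least two consecutive values of $i$, and $\theta_ic_3=-\theta_{i+1}c_2$ forces all $\theta_i$ to vanish. Thus $v(i,j+1)=0$ for $2\le i\le13-j$.

By induction, $v$ vanishes on the lattice triangle $\{i\ge2,\ j\ge0,\ i+j\le10\}\subset C_T$. This triangle has side eight, so it contains $Z^{++}$ for a linked set $Z$. On $C_T$ the field $v$ coincides with an element of $\mathcal R_T$, and by Lemma \ref{lm:kernel}(2) that element is zero. This proves \eqref{eq:ucp}.

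Combining \eqref{eq:amp}, \eqref{eq:equiv} and \eqref{eq:ucp}, and using that $r_{T'}$ is affine, we get
$$
\|r_T\|_e^2\lesssim H\max_{T'}|r_{T'}|^2+H|Ev|_{T\cup T'}^2\lesssim\|r_{T'}\|_e^2+H\|\nabla r_{T'}\|_{T'}^2+H|Ev|_{T\cup T'}^2 .
$$
Summation over $e\subset F$ gives the first assertion. If $F\subset\partial\Omega$, then $v=0$ on $e$ and the argument applies with $T'$ omitted.
\end{proof}

\begin{theorem}[Korn type inequality for the nodal strain]\label{th:korn}
Under {\bf A2},
$$
\|v\|+J(v)\lesssim\|Ev\|_h\quad\text{for all }v\in V_h^2 .
$$
\end{theorem}
\begin{proof}
Each $K\in\mathcal T_0$ is joined to a side on $\partial\Omega$ by a chain of initial triangles with common sides. Applying Lemmas \ref{lm:prop} and \ref{lm:ampkorn} alternately along the chain gives $N(K)\lesssim\|Ev\|_h$.

Let $\psi_T^0\in\mathcal N_T^2$ be obtained from $\psi_T$ by freezing $r_T$ at the barycenter of $T$. Then \eqref{eq:amp} shows that
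$$
\max_{C_T}|v-\psi_T^0|\lesssim|Ev|_{T^\circ}+\|\nabla r_T\|_T .
$$
Corollary \ref{cor:jump} now yields $J(v)^2+\sum_T\max_T|v-\psi_T^0|^2\lesssim\|Ev\|_h^2$. Since also $\sum_T\|\psi_T^0\|_T^2\lesssim\sum_K\|r_K\|_K^2\lesssim\|Ev\|_h^2$, the bound for $\|v\|$ follows.
\end{proof}

\section{Error Estimates}
Theorems \ref{th:poincare} and \ref{th:korn} show that \eqref{eq:poisson} is uniquely solvable under {\bf A1}, and \eqref{eq:elast} under {\bf A2}. We estimate the consistency error for both problems at once.

\begin{lemma}[Consistency]\label{lm:cons}
In either case, for every test function $v$,
$$
|(f,v)-(Q_H\sigma,Dv)_h|\lesssim\big(\eta(\sigma)+\osc(f)\big)\|Dv\|_h .
$$
\end{lemma}
\begin{proof}
Put $\tau=Q_H\sigma$, which is symmetric in the case of elasticity. Its divergence is constant on macro triangles. By \eqref{eq:A},
$$
(\tau,Dv)_h=(\tau,\nabla v)=-(\dv\tau,\Pi v).
$$
With $v_H$ from \eqref{eq:avg} we have $(f+\dv\tau,v_H)=(\sigma-\tau,\nabla v_H)$. Therefore
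$$
(f,v)-(\tau,Dv)_h=(f-\Pi f,v)+(f+\dv\tau,\Pi v-v_H)+(\sigma-\tau,\nabla v_H).
$$
By \eqref{eq:clement} and \eqref{eq:avg}, the right side is bounded by a multiple of $(\eta(\sigma)+\osc(f))(\|v\|+J(v))$. Now apply Theorem \ref{th:poincare} or Theorem \ref{th:korn}.
\end{proof}

To exclude locking we need an approximation of $u$ with the right nodal divergence. The pair $V_h^2\times S_h$ is not inf-sup stable in general, but it does control macro averages of the pressure.

\begin{lemma}[Interpolation with prescribed nodal divergence]\label{lm:fortin}
Assume {\bf A1} or {\bf A2}, together with {\bf A3}. For $u\in H_0^1(\Omega)^2$ there is $w\in V_h^2$ such that
$$
A\dv w=A\Pi\dv u,\qquad\|\nabla(u-w)\|\lesssim\eta(\nabla u).
$$
\end{lemma}
\begin{proof}
For $r\in S_h$ let $|r|_*=\sup_{v\in V_h^2}(\dv v,r)/\|\nabla v\|$. Testing with $v=-\sum_{z\notin\partial\Omega}\mu_zGr(z)\varphi_z$ gives
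$$
\sum_{z\notin\partial\Omega}\mu_z^2|Gr(z)|^2\lesssim|r|_*^2 .
$$
Choose modes $\psi_T$ for $r$ by Lemma \ref{lm:local}. This bounds $r-\psi_T$ at all nodes of $T$ except its vertices. By {\bf A3}, each vertex of $T$ lies on an edge of $T$ interior to $\Omega$. So Lemma \ref{lm:edge}, applied on interior edges only, bounds the vertex values and the jumps of the means. These bounds are local and involve $Gr$ only at nodes interior to $\Omega$. Multiplying by the local mesh size and summing, we obtain
\begin{equation}\label{eq:pjump}
\sum_{e\not\subset\partial\Omega}|e|^2|[\Pi r]_e|^2\lesssim|r|_*^2 .
\end{equation}

Next we use Verf\"urth's argument \cite{Verfurth}. Suppose $\int_\Omega r\dx=0$. There is $y\in H_0^1(\Omega)^2$ with $\dv y=\Pi r$ and $\|\nabla y\|\lesssim\|\Pi r\|$ (cf. \cite{GR}). Since $\dv I_Hy$ is constant on macro triangles,
$$
\|\Pi r\|^2=(\dv I_Hy,r)+\sum_{e\not\subset\partial\Omega}[\Pi r]_e\int_e(y-I_Hy)\cdot n\,{\rm d}s\lesssim|r|_*\|\nabla y\|,
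$$
by \eqref{eq:SZ} and \eqref{eq:pjump}. Hence $\|\Pi r\|\lesssim|r|_*$.

The functional $\ell(r)=(\dv(u-I_Hu),\Pi r)$ and the seminorm $|r|_*$ are unchanged when a constant is added to $r$. Thus $|\ell(r)|\lesssim\eta(\nabla u)|r|_*$ for all $r\in S_h$. By the Hahn--Banach theorem there is $w'\in V_h^2$ with $(\dv w',r)=\ell(r)$ for all $r\in S_h$ and $\|\nabla w'\|\lesssim\eta(\nabla u)$. Then $w=I_Hu+w'$ satisfies $(\dv w,r)=(\Pi\dv u,r)$ for all $r\in S_h$, which is the required identity.
\end{proof}

\begin{theorem}[Error estimates without stabilization]\label{th:error}
\mbox{}
\begin{enumerate}
\item Under {\bf A1}, the solution of \eqref{eq:poisson} satisfies
$$
\|u-u_h\|+\|\nabla u-Gu_h\|\lesssim\eta(\nabla u)+\osc(f).
$$
\item Under {\bf A2} and {\bf A3}, the solution of \eqref{eq:elast} satisfies, uniformly in $\lambda\ge0$,
$$
\|u-u_h\|+\|\varepsilon(u)-Eu_h\|\lesssim\eta(\nabla u)+\eta(p)+\osc(f).
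$$
Without {\bf A3} the same estimate holds with a constant depending on $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (2) first. Take $w$ from Lemma \ref{lm:fortin}, so that $\lambda A\dv w=A\Pi p$, and put $v=u_h-w$. Equation \eqref{eq:elast} gives
\begin{align*}
\|Ev\|_h^2+\lambda\|A\dv v\|_h^2&=(f,v)-\big(A(\varepsilon(w)+(\Pi p)I),Ev\big)_h\\
&=\big[(f,v)-(Q_H\sigma,Ev)_h\big]+(Q_H\sigma-A\sigma,Ev)_h\\
&\qquad+\big(A(\varepsilon(u-w)+(p-\Pi p)I),Ev\big)_h .
\end{align*}
The three terms are bounded by Lemma \ref{lm:cons}, by \eqref{eq:clement}, and by \eqref{eq:A}, \eqref{eq:clement} and Lemma \ref{lm:fortin}, respectively. Since $\eta(\sigma)\lesssim\eta(\nabla u)+\eta(p)$, Theorem \ref{th:korn} yields
$$
\|v\|+\|Ev\|_h\lesssim\eta(\nabla u)+\eta(p)+\osc(f).
$$
Moreover $\|u-w\|\lesssim\eta(\nabla u)$ and
$$
\|\varepsilon(u)-Ew\|\le\|\varepsilon(u)-A\varepsilon(u)\|+\|\varepsilon(u-w)\|\lesssim\eta(\nabla u).
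$$
The triangle inequality proves the estimate.

Without {\bf A3}, take $w=I_Hu$. Then $p-\Pi p$ is replaced by $\lambda\dv(u-w)$, which is bounded by \eqref{eq:SZ}. For (1), repeat the argument with $w=I_Hu$, with $p=0$, with $\nabla$ and $G$ in place of $\varepsilon$ and $E$, and with Theorem \ref{th:poincare}.
\end{proof}

\begin{corollary}[Convergence and absence of locking]
Let $h$ be the largest diameter of the triangles in $\mathcal T_h$. In both cases of Theorem \ref{th:error} the errors tend to zero as $h\to0$ for every $f\in L^2$. They are $O(h)$ if $u\in H^2$ and $f\in H^1$. If $\Omega$ is convex and {\bf A2} and {\bf A3} hold, then uniformly in $\lambda$
$$
\|u-u_h\|+\|\varepsilon(u)-Eu_h\|\lesssim h\|f\|_{H^1}.
$$
\end{corollary}
\begin{proof}
We have $\eta(g)\lesssim\|g\|$ and $\eta(g)\lesssim h\|\nabla g\|$. By density, $\eta(g)\to0$ for every $g\in L^2$. The term $\osc(f)$ is treated in the same way. On a convex polygon, $\|u\|_{H^2}+\lambda\|\dv u\|_{H^1}\le C\|f\|$ with $C$ independent of $\lambda$ \cite{BrennerSung}.
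\end{proof}

\begin{remark}\rm
The average nodal pressure element \cite{BonetBurton} is obtained from \eqref{eq:elast} by replacing $(Eu_h,Ev)_h$ with $(\varepsilon(u_h),\varepsilon(v))$. With $w$ and $v$ as above, its error equation reads
$$
\|\varepsilon(v)\|^2+\lambda\|A\dv v\|_h^2=(\varepsilon(u-w),\varepsilon(v))+(p-A\Pi p,\dv v).
$$
Hence under {\bf A1} and {\bf A3} it satisfies $\|\nabla(u-u_h)\|\lesssim\eta(\nabla u)+\eta(p)$, uniformly in $\lambda$.
\end{remark}

\section{Counterexamples}
We now show that {\bf A1} and {\bf A2} cannot be replaced by shape regularity. Let $\Omega=(0,1)^2$ and $h=1/n$. Divide $\Omega$ into $n^2$ squares, and cut each square by its diagonal of slope $-1$ into a lower triangle $t^-$ and an upper triangle $t^+$. Call this mesh $\mathcal M_n$. Let $\mathcal T_h$ be obtained by joining the barycenter $x_t$ of each $t\in\mathcal M_n$ to the vertices of $t$. These meshes are quasi-uniform, and all their angles exceed $18^\circ$.

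Let $b_t\in V_h$ be the hat function of $x_t$. For a finite element function $\tau$, let $\bar\tau$ be its linear interpolant on $\mathcal M_n$. The functions $\tau$ and $\bar\tau$ agree on $\partial t$, and $b_t$ has mean $1/3$ on each of the three parts of $t$. So for $\tau\in S_h^2$
\begin{equation}\label{eq:bubble}
(\tau,\nabla b_t)=-(\dv\tau,b_t)=-\tfrac13|t|\,\dv\bar\tau|_t .
\end{equation}
For the same reason $Gv(x_t)=\nabla\bar v|_t$ for $v\in S_h$.

\begin{theorem}[Zero energy modes]
On these meshes the kernel of the stiffness matrix of \eqref{eq:elast} has dimension at least $4n^2-3(n+1)^2$. In particular the matrix is singular for all $n\ge7$.
\end{theorem}
\begin{proof}
The fields $v=\sum_t\alpha_tb_t$ with $\alpha_t\in\mathbb R^2$ form a space of dimension $4n^2$. They satisfy $Ev=0$ at all barycenters. Requiring $Ev=0$ at the vertices of $\mathcal M_n$ imposes at most $3(n+1)^2$ linear conditions.
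\end{proof}

Nonsingularity of the matrix does not guarantee convergence either.

\begin{theorem}[Divergence for smooth solutions]
On these meshes \eqref{eq:poisson} has a unique solution. For every nonzero $u\in C_c^\infty(\Omega)$ and $f=-\Delta u$,
$$
\liminf_{h\to0}\|\nabla u-Gu_h\|>0,\qquad\liminf_{h\to0}h\|u_h\|>0 .
$$
\end{theorem}
\begin{proof}
Suppose $v\in V_h$ and $Gv=0$. The equations at the barycenters give $\bar v=0$, so $v=\sum_t\alpha_tb_t$. By \eqref{eq:bubble}, at every vertex $z$ of $\mathcal M_n$ we have $\sum_{t\ni z}\alpha_t\nabla\bar\varphi_z|_t=0$. Visit these vertices row by row, from bottom to top and from left to right. At most two triangles at $z$ contain no earlier vertex, and on them $h\nabla\bar\varphi_z$ equals $(0,-1)$ and $(-1,-1)$. These vectors are independent, so by induction all $\alpha_t$ vanish. The matrix is therefore nonsingular.

Put $\sigma_h=Gu_h$. Testing \eqref{eq:poisson} with $b_t$ and using \eqref{eq:bubble}, we get
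$$
-\dv\bar\sigma_h|_t=3|t|^{-1}(f,b_t)=f(x_t)+O(h^2),
$$
because $x_t$ is the center of mass of $b_t$. Subtract these identities for the two triangles of one square, whose barycenters differ by $\frac h3(1,1)$, and divide by $h$. With $\partial_1^h,\partial_2^h$ the forward difference quotients, the result at the lower left vertex of the square is
\begin{equation}\label{eq:extra}
\partial_1^h\partial_2^h(\sigma_{h,1}+\sigma_{h,2})=-\tfrac13(\partial_1+\partial_2)f+O(h).
\end{equation}

Assume that $\sigma_h\to\nabla u$ in $L^2$ along a subsequence. By \eqref{eq:A}, the nodal values of $\sigma_h$ then converge to those of $\nabla u$ in the lumped norm. Multiply \eqref{eq:extra} by a test function, sum by parts, and pass to the limit. This gives
$$
(\partial_1+\partial_2)\big(\partial_1\partial_2-\tfrac13\Delta\big)u=0 .
$$
Since $u$ has compact support and the symbol of this operator is a nonzero polynomial, the Fourier transform shows that $u=0$. This contradiction proves the first assertion.

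Finally, let $u_I$ and $\tau$ be the nodal interpolants of $u$ and $\nabla u$ on $\mathcal T_h$, and put $v=u_h-u_I$. Then
$$
\|Gv\|_h^2=(f+\dv\tau,v)+(\tau-Gu_I,Gv)_h\le C_uh\big(\|v\|+\|Gv\|_h\big).
$$
As $Gu_I\to\nabla u$, the first assertion shows that $\|Gv\|_h$ is bounded below for small $h$. Hence $\|v\|\ge c/h$ for some $c>0$, which proves the second assertion.
\end{proof}

\section{Conclusion and Future Work}
Unstabilized nodal integration of linear triangles can be singular or divergent on shape regular meshes. Three red refinements of any such mesh make it stable and first order convergent for the Poisson equation. For plane elasticity the same holds on uniform refinements of any initial mesh, and there is no locking under {\bf A3}.

Several questions are not settled here. We do not claim that three is the least possible number of refinements. The constant in Theorem \ref{th:korn} depends on the initial mesh, and we do not know whether it can be bounded in terms of the shape regularity as in Theorem \ref{th:poincare}. Traction boundary conditions and second order estimates for the displacement also remain to be studied.

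In three dimensions the counting argument of Section 6 still applies. If the $6n^3$ tetrahedra of the standard mesh of a cube are split at their barycenters, the kernel has dimension at least $6n^3-3(n+1)^3$ for the Poisson equation and at least $18n^3-6(n+1)^3$ for elasticity. A positive result on refined tetrahedral meshes would require analogues of Lemmas \ref{lm:kernel} and \ref{lm:edge}, including an analysis near the macro edges, and is left open.

\end{document}
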